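\documentclass[12pt]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\bi}{\mathcal{C}}
\newcommand{\zz}{\mathcal{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bt}{\mathbin{\square}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\Mb}{\overline{M}}
\newcommand{\Bordor}{\mathrm{Bord}_{2,1,0}^{\mathrm{or}}}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\coev}{coev}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\MF}{MF}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A short construction of truncated affine Rozansky--Witten TQFTs}
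\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Brunner, Carqueville and Roggenkamp showed that the Rozansky--Witten model with target $T^*\C^n$ determines a unique extended oriented 2-dimensional TQFT, valued in a 2-category of polynomials and matrix factorisations.
We give a short proof of their theorem.
Duals come from the Legendre transform, which needs no auxiliary variables.
Adjoints exist because the two sides of the adjunction bijection are the same set.
The Serre automorphism has two trivialisations, and the potential~$t^2$ is an explicit isomorphism between the two resulting TQFTs.
As an application we recompute the state spaces of closed surfaces, including their parity.
\end{abstract}

\tableofcontents

\section{Introduction and summary}

The theorem proved here can be read as a statement about defects or as one about higher categories.
We introduce it once from each side.

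\subsection{Introduction for physicists}

Twisting $n$ free hypermultiplets in three dimensions gives the Rozansky--Witten model \cite{RW} with target $T^*\C^n$.
Its surface defects are described by superpotentials, and its line defects by matrix factorisations \cite{KRS,KR}.
If line defects are remembered only up to isomorphism, these data form a 2-category~$\bi$.
It was shown in \cite{BCR} that each model then defines a TQFT on oriented manifolds of dimension at most two, whose values on closed surfaces are the state spaces of the 3-dimensional theory.

To build this TQFT one has to fold the bulk theory, bend the fold, and control the choices involved.
In \cite{BCR} the fold carries Lagrange multipliers, which have to be integrated out again in each consistency check.
We describe one sheet of the fold in position variables~$x$ and the other in momentum variables~$y$.
The fold is then just the superpotential $\pm x\cdot y$.
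Bending it requires no computation, because a line defect at a junction only depends on the total superpotential there.
The remaining freedom is an Euler counterterm valued in fermion parity.
It is removed by the invertible surface defect that carries one massive chiral field.

\medskip

In Section~\ref{sec:C} we recall~$\bi$, prove full dualisability, and count the trivialisations of Serre automorphisms, using a lemma from Appendix~\ref{app}.
Existence and uniqueness of the TQFTs follow in Section~\ref{sec:unique}.
Section~\ref{sec:states} is an application to state spaces.

\subsection{Introduction for mathematicians}

The cobordism hypothesis \cite{BD,Lu} describes fully extended TQFTs by their values on a point.
For oriented TQFTs with values in a symmetric monoidal 2-category it is a theorem \cite{SP,HSV,HV,He}.
The classifying data are a fully dualisable object and a trivialisation of its Serre automorphism.

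Kapustin and Rozansky \cite{KR} outlined a 3-category of Rozansky--Witten models.
Brunner, Carqueville and Roggenkamp \cite{BCR} constructed the truncation~$\bi$ of its affine part as a symmetric monoidal 2-category, and their main result is the following (Theorems~\ref{thm:fd} and~\ref{thm:main} below).

\bigskip
\noindent
\textbf{Theorem.}
Each object $x=(x_1,\dots,x_n)$ of~$\bi$ is fully dualisable.
There is an extended oriented TQFT $\zz_n\colon\Bordor\lra\bi$ with $\zz_n(+)=x$, and any two such TQFTs are isomorphic.
\bigskip

\noindent
In \cite{BCR} the adjunction 2-morphisms are written down as Koszul factorisations.
A Zorro move (triangle identity) is then verified by reducing a tensor product of nine of them with two elimination and rewriting lemmas.
The sequel \cite{BCFR} constructs adjoints for all 1-morphisms and shows that~$\bi$ is pivotal.
Riva \cite{Ri} proves full dualisability in a different 2-category of Lagrangian spans.
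That 2-category receives a functor from~$\bi$, so his result does not imply the theorem.

Our proof has four steps and involves no such reductions.
\begin{enumerate}
\item
The potentials $\mp x\cdot y$ exhibit~$x$ as its own dual.
This is the invertibility of the Legendre transform of \cite[Sect.\,2]{KR}, read as a duality.
\item
Changing the sign of a potential produces its adjoint, because the two Hom sets to be compared coincide.
We carry this argument over to~$\bi$ from the one for spans in \cite[Sect.\,2.2]{Ri}.
\item
The evaluation of step~1 has no extra variables.
Trivialisations of the Serre automorphism are therefore directly in bijection with invertible 2-periodic complexes over a polynomial ring.
There are two of those, by a special case of results in \cite{BR,MS} which we reprove.
\item
The self-braiding of the potential~$t^2$ is the parity shift, so~$t^2$ identifies the two trivialisations.
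An analogous trick with the odd line is known for invertible TQFTs \cite[Sect.\,3.6]{St}.
\end{enumerate}
The steps are short because of how they fit together: the choice in step~1 also settles the Serre automorphism and the state spaces, and step~4 is a one-line computation.

From \cite{BCR} we take only the symmetric monoidal 2-category~$\bi$ itself, which the statement presupposes.
The other inputs are standard facts on matrix factorisations (Section~\ref{sec:def}), and the cobordism hypothesis together with formal properties of the Serre automorphism.
We do not discuss the variant of~$\bi$ with flavour and R-charges.

\section{The 2-category of truncated affine Rozansky--Witten models}
\label{sec:C}

In this section we fix our conventions for~$\bi$ and then determine duals, adjoints and Serre automorphisms.

\subsection{Definition and conventions}
\label{sec:def}

Let~$R$ be a polynomial ring over~$\C$.
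A matrix factorisation of $f\in R$ is a free $\Z_2$-graded $R$-module with an odd endomorphism~$d$ such that $d^2=f$.
We write $\MF(R,f)$ for the set of their homotopy equivalence classes, allowing countably infinite rank (see Remark~\ref{rem:rank}).
The parity shift~$[1]$ is an involution, and it can be pulled out of either factor of a tensor product.
By $[p,q]$ we mean the rank-one factorisation of~$pq$ with $d^0=p$ and $d^1=q$.
It satisfies
\begin{equation}
\label{eq:rankone}
[q,p]=[p,q][1] \, , \qquad [\kappa p,\kappa^{-1}q]=[p,q] \quad\text{for }\kappa\in\C^\times .
\end{equation}
For lists $p,q$ of equal length we set $p\cdot q=\sum_i p_iq_i$ and $[p,q]=\bigotimes_i[p_i,q_i]$.

The 2-category~$\bi$ of \cite[Sect.\,2.1--2.3]{BCR} is given as follows.
\begin{itemize}
\item
Objects are finite lists of variables $x=(x_1,\dots,x_n)$.
\item
A 1-morphism $(a;W)\colon x\lra y$ is a list~$a$ of \textsl{extra variables} together with $W\in\C[a,x,y]$.
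Its composite with $(c;V)\colon y\lra z$ is $(a,c,y;V+W)$.
The unit is $1_x=(a;a\cdot(x'-x))$, where~$x'$ is the target copy of~$x$.
\item
For $(a;W),(c;V)\colon x\lra y$, the 2-morphisms $(a;W)\lra(c;V)$ are the elements of $\MF(\C[a,c,x,y],V-W)$.
Vertical composition~$\cdot$ and horizontal composition~$\circ$ are tensor products over the variables that the two factors share.
\item
The monoidal product~$\bt$ concatenates lists, adds potentials, and is~$\otimes_\C$ on 2-morphisms.
Its unit is the empty list~$\varnothing$.
The braiding $b_{x,y}$ is $1_{x\bt y}$ with reordered target.
Its component $b_{F,G}$ on 1-morphisms identifies each extra variable of $F\bt G$ with the same variable in $G\bt F$.
All other structure morphisms are made of identities and unitors, and we suppress them.
\end{itemize}

A list may occur among the extra variables of both the source and the target of a 2-morphism, as the middle object does in a horizontal composite.
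Its two copies then act in the same way.
For instance, the identity 2-morphism of $(a;W)\colon x\lra y$ is the module $\C[a,x,y]$.
As usual, a non-free module of this kind stands for its Koszul resolution.
This is justified because free factorisations up to homotopy are equivalent to factorisations on arbitrary modules, taken modulo totalisations of short exact sequences \cite[Sect.\,3.6]{Po}.
In particular, a tensor product over a ring may be computed without resolving if one factor is flat over that ring.

Finally, \textsl{Kn\"orrer periodicity} \cite{Kn}, in the form that underlies the unitors of~$\bi$ \cite[Sect.\,2.2.3]{KR}, states that
\begin{equation}
\label{eq:Knoerrer}
[u,v]\colon 1_\varnothing\lra(u,v;\,u\cdot v)
\end{equation}
is a 2-isomorphism.
Its inverse is $[-v,u]$, since these two factorisations resolve $\C[u,v]/(v)$ and $\C[u,v]/(u)$, whose derived tensor product is~$\C$.

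\subsection{Full dualisability}

An object is \textsl{fully dualisable} if it has a dual whose evaluation and coevaluation admit left and right adjoints.

\subsubsection{Duals for objects}

Let $x\in\bi$, let~$y$ be a second list of the same length, and set
\begin{equation}
\label{eq:ev}
\ev=(\varnothing;\,-x\cdot y)\colon x\bt y\lra\varnothing \, , \qquad
\coev=(\varnothing;\,x\cdot y)\colon\varnothing\lra y\bt x \, .
\end{equation}

\begin{proposition}
\label{prop:duals}
The 1-morphisms~\eqref{eq:ev} exhibit~$y$ as a dual of~$x$.
\end{proposition}

\begin{proof}
The composite $(\ev\bt 1_x)\circ(1_x\bt\coev)$, with source~$x$ and target~$x'''$, has extra variables $a,x',y,x'',a'$ and potential
\[
a\cdot(x'-x)+y\cdot(x''-x')+a'\cdot(x'''-x'') \, .
\]
This is $1_x\circ1_x\circ1_x\cong1_x$.
Exchanging the letters~$x$ and~$y$ gives $(1_y\bt\ev)\circ(\coev\bt1_y)\cong1_y$.
\end{proof}

\subsubsection{Adjoints for 1-morphisms}

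\begin{proposition}
\label{prop:adjoints}
For every 1-morphism $M=(m;U)\colon y\lra z$, the 1-morphism $\Mb=(m;-U)\colon z\lra y$ is a left and a right adjoint.
\end{proposition}

\begin{proof}
Let $F=(a;W)\colon x\lra y$ and $G=(c;V)\colon x\lra z$.
By definition,
\[
\Hom(M\circ F,G)=\MF\big(\C[a,c,m,x,y,z],\,V-U-W\big)=\Hom(F,\Mb\circ G) \, .
\]
Write~$\Phi$ for this identification, read from left to right.
Horizontal composition with an identity 2-morphism only adjoins variables to a module.
Hence for $X\colon M\circ F\lra G$, $\varphi\colon F'\lra F$, $\psi\colon G\lra G'$ and $H=(h;T)\colon w\lra x$ we have
\begin{align}
\Phi\big(X\cdot(1_M\circ\varphi)\big) &= X\otimes_{\C[a,x,y]}\varphi=\Phi(X)\cdot\varphi \, , \label{eq:nat1}\\
\Phi(\psi\cdot X) &= \psi\otimes_{\C[c,x,z]}X=(1_{\Mb}\circ\psi)\cdot\Phi(X) \, , \label{eq:nat2}\\
\Phi(X\circ1_H) &= X\otimes_\C\C[h,w]=\Phi(X)\circ1_H \, . \label{eq:nat3}
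\end{align}
The rest is formal.
Set $\eta=\Phi(1_M)\colon1_y\lra\Mb\circ M$ and $\varepsilon=\Phi^{-1}(1_{\Mb})\colon M\circ\Mb\lra1_z$.
By \eqref{eq:nat2}, \eqref{eq:nat3} and by \eqref{eq:nat1}, \eqref{eq:nat3}, respectively,
\[
\Phi(X)=(1_{\Mb}\circ X)\cdot(\eta\circ1_F) \, , \qquad
\Phi^{-1}(Y)=(\varepsilon\circ1_G)\cdot(1_M\circ Y) \, .
\]
The equations $\Phi(\varepsilon)=1_{\Mb}$ and $\Phi^{-1}(\eta)=1_M$ are therefore the two Zorro moves for $M\dashv\Mb$.
Replacing~$M$ by~$\Mb$ gives $\Mb\dashv M$.
\end{proof}

Propositions~\ref{prop:duals} and~\ref{prop:adjoints} together prove:

\begin{theorem}
\label{thm:fd}
All objects of~$\bi$ are fully dualisable.
\end{theorem}

\subsubsection{Serre automorphisms}

Let~$u$ be a fully dualisable object of a symmetric monoidal 2-category~$\B$, with dual~$u^\#$, and let $\ev_u^\dagger$ be the right adjoint of its evaluation.
Its \textsl{Serre automorphism} is
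\begin{equation}
\label{eq:Serre}
S_u=(1_u\bt\ev_u)\circ(b_{u,u}\bt1_{u^\#})\circ(1_u\bt\ev_u^\dagger) \, ,
\end{equation}
and a \textsl{trivialisation} is a 2-isomorphism $S_u\lra1_u$.
Duality gives an equivalence of categories
\begin{equation}
\label{eq:bend}
\B(u,u)\lra\B(\one,u\bt u^\#) \, , \qquad F\longmapsto b_{u^\#,u}\circ(1_{u^\#}\bt F)\circ\coev_u \, ,
\end{equation}
which takes~$S_u$ to $\ev_u^\dagger$ up to isomorphism \cite[Lem.\,2.5]{HV}.

\begin{proposition}
\label{prop:Serre}
For every $x\in\bi$, the Serre automorphism~$S_x$ has exactly two trivialisations, $\lambda$ and~$\lambda[1]$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:adjoints} we have $\ev^\dagger=(\varnothing;x\cdot y)\cong b_{y,x}\circ\coev$.
So~\eqref{eq:bend} takes both~$S_x$ and~$1_x$ to $\ev^\dagger$, which shows that $S_x\cong1_x$ and $\Aut(1_x)\cong\Aut(\ev^\dagger)$.
Since $\ev^\dagger$ has no extra variables, its endomorphism monoid is $\MF(\C[x,y],0)$ with the product $\otimes_{\C[x,y]}$.
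By Lemma~\ref{lem:Pic}, the only invertible elements are the unit and its shift.
As~\eqref{eq:bend} commutes with shifts, the same holds for endomorphisms of~$1_x$.
\end{proof}

\section{Fully extended oriented TQFTs}

In this section we state the cobordism hypothesis, complete the proof of the main theorem, and evaluate the TQFTs on closed surfaces.

\subsection{Cobordism hypothesis}

An \textsl{extended oriented TQFT} with values in~$\B$ is a symmetric monoidal 2-functor $\zz\colon\Bordor\lra\B$ on the oriented bordism 2-category of \cite{SP}.
The Serre automorphism is pseudonatural with respect to equivalences $X\colon u\lra u'$, with components $S_X\colon X\circ S_u\lra S_{u'}\circ X$.

\begin{theorem}[{\cite{HSV,HV}, \cite[Cor.\,5.9]{He}; see also \cite{CS}}]
\label{thm:CH}
Isomorphism classes of extended oriented TQFTs~$\zz$ with values in~$\B$ correspond bijectively to equivalence classes of pairs $(u,\lambda)$, where $u=\zz(+)$ is fully dualisable and~$\lambda$ is a trivialisation of~$S_u$.
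Here an equivalence $(u,\lambda)\lra(u',\lambda')$ is an equivalence $X\colon u\lra u'$ in~$\B$ such that
\begin{equation}
\label{eq:pairs}
(\lambda'\circ1_X)\cdot S_X=1_X\circ\lambda \, .
\end{equation}
\end{theorem}

We need two properties of~$S$.
First, it is a monoidal transformation \cite[Sect.\,2.2]{HV}.
Hence pairs can be multiplied, $(u,\lambda)\bt(u',\lambda')=(u\bt u',\lambda\bt\lambda')$, and so can equivalences between them.

Second, $S_X$ is defined by moving~$X$ through the three factors of~\eqref{eq:Serre}, see \cite[Prop.\,2.8]{HV}.
With~$X'$ the inverse of the dual of~$X$, the three moves are the canonical 2-isomorphism $e\colon\ev_{u'}\circ(X\bt X')\lra\ev_u$, the braiding $b_{X,X}$, and the mate of~$e$ for the right adjoints.
If $u=u'=\one$, the evaluation and its adjoint are identities, and the mate of~$e$ is~$e$ itself.
In this case
\begin{equation}
\label{eq:SX}
S_X=(1_X\bt e)\cdot(b_{X,X}\bt1_{X'})\cdot(1_X\bt e^{-1}) \, .
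\end{equation}

\subsection{Truncated affine Rozansky--Witten models}

\subsubsection{Existence and uniqueness}
\label{sec:unique}

\begin{lemma}
\label{lem:L}
The 1-morphism $L=(t;t^2)\colon\varnothing\lra\varnothing$, with a single extra variable~$t$, is an equivalence, and $S_L=1_L[1]$.
\end{lemma}

\begin{proof}
We have $L\circ L=L\bt L=(t,s;t^2+s^2)$.
By~\eqref{eq:Knoerrer}, $K=[t+\mathrm{i}s,\,t-\mathrm{i}s]$ is a 2-isomorphism $1_\varnothing\lra L\bt L$, so~$L$ is an equivalence.
The braiding $b_{L,L}$ exchanges~$t$ and~$s$.
Using~\eqref{eq:rankone} we find
\[
b_{L,L}\cdot K=[s+\mathrm{i}t,\,s-\mathrm{i}t]=[\mathrm{i}(t-\mathrm{i}s),\,-\mathrm{i}(t+\mathrm{i}s)]=K[1] \, .
\]
Thus $b_{L,L}=1_{L\bt L}[1]$, and~\eqref{eq:SX} gives $S_L=1_L[1]$.
\end{proof}

\begin{theorem}
\label{thm:main}
Let $x=(x_1,\dots,x_n)\in\bi$.
Up to isomorphism there is exactly one extended oriented TQFT $\zz_n\colon\Bordor\lra\bi$ with $\zz_n(+)=x$.
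\end{theorem}

\begin{proof}
By Theorem~\ref{thm:fd} and Proposition~\ref{prop:Serre}, the pairs with underlying object~$x$ are $(x,\lambda)$ and $(x,\lambda[1])$.
By Theorem~\ref{thm:CH} it remains to see that they are equivalent.
Lemma~\ref{lem:L} says that~$L$ satisfies~\eqref{eq:pairs} as an equivalence $(\varnothing,\C)\lra(\varnothing,\C[1])$.
Multiplying by $(x,\lambda)$, we obtain the equivalence $1_x\bt L\colon(x,\lambda)\lra(x,\lambda[1])$.
\end{proof}

\begin{remark}
In \cite[Thm.\,3.4]{BCR} uniqueness is argued from the fact that~$\lambda$ enters the adjunction 2-morphisms an even number of times.
Some further input such as~$L$ is needed.
Indeed, in the Morita 2-category of algebras the trivialisations $\pm1$ on the algebra~$\C$ have equal squares, yet they define non-isomorphic extended TQFTs, cf.\ \cite[Sect.\,3.6]{St}.
\end{remark}

\begin{remark}
\label{rem:rank}
In \cite{BCR} 2-morphisms are required to be summands of finite-rank factorisations.
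Their composites can have infinite rank, as the values on closed surfaces show, so this class has to be closed under composition.
It does not matter how this is done.
The adjunction 2-morphisms $\eta,\varepsilon$ are unitors with their variables regrouped, and hence have finite rank.
So do~$K$, its inverse, and the two invertible complexes in Lemma~\ref{lem:Pic}.
Theorems~\ref{thm:fd} and~\ref{thm:main} thus hold in every symmetric monoidal sub-2-category of~$\bi$ that contains all objects, all 1-morphisms and all finite-rank factorisations.
\end{remark}

\subsubsection{State spaces}
\label{sec:states}

The duality~\eqref{eq:ev} also shortens the computation of~$\zz_n$ on a closed oriented surface~$\Sigma_g$ of genus~$g$.
The result is a factorisation of $0\in\C$, which we identify with its cohomology.

\begin{proposition}
\label{prop:states}
With $\C[x,y]$ an even polynomial ring in $2n$ variables,
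\[
\zz_n(\Sigma_g)\cong\Big((\C\oplus\C[1])^{\otimes2ng}\otimes_\C\C[x,y]\Big)\big[n(g+1)\big] \, .
\]
\end{proposition}

\begin{proof}
By uniqueness of duals we may assume that $\zz_n(-)=y$ and that the two half-circles with boundary $+\sqcup-$ are sent to $\ev$ and $\ev^\dagger$.
Writing $z=(x,y)$, we get $A:=\zz_n(S^1)=(z;0)$.
The adjunctions $\ev^\dagger\dashv\ev$ and $\ev\dashv\ev^\dagger$ make~$A$ an algebra and a coalgebra.
For the adjunctions of Proposition~\ref{prop:adjoints}, the map~$\Phi$ only regroups variables.
So the (co)unit and (co)multiplication are all given by the module $\C[z]$, with every copy of~$z$ acting in the same way.

Discs and saddles provide two adjunctions between the same 1-morphisms.
These differ from ours by automorphisms of $\ev^\dagger$, which are shifts by Lemma~\ref{lem:Pic}.
Hence there are $\alpha,\beta\in\Z_2$ such that~$\zz_n$ sends the cup and the pair-of-pants to $\C[z][\alpha]$, and their reflections to $\C[z][\beta]$.
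Let $\mu,\Delta$ be the images of the two pairs-of-pants.
The Koszul resolution of the diagonal shows that a handle acts as
\[
\mu\cdot\Delta=\big(\C[z]\otimes^{\mathrm{L}}_{\C[z,z']}\C[z]\big)[\alpha+\beta]=(\C\oplus\C[1])^{\otimes2n}\otimes_\C1_A[\alpha+\beta] \, .
\]
Composing $g$ handles with the cup and the cap gives the claim, with the shift $(\alpha+\beta)(g+1)$.

It remains to show that $\alpha+\beta=n$ in~$\Z_2$.
Let $P\colon\varnothing\lra+\sqcup+\sqcup-\sqcup-$ be a pair of half-circles, with $\zz_n(P)=(\varnothing;x\cdot y+x'\cdot y')$.
Let~$\sigma$ be the braiding of the two positive points, so that composing with $\zz_n(\sigma)$ exchanges~$x$ and~$x'$.
If $s\colon P\lra\sigma\circ P$ is the saddle, then $\bar s=1_\sigma\circ s\colon\sigma\circ P\lra\sigma\circ\sigma\circ P\cong P$ is the reflected saddle.
Now $\zz_n(s)$ factorises $u\cdot v$, where $u=x'-x$ and $v=y-y'$.
By~\eqref{eq:Knoerrer} there is a complex~$N$ over $R=\C[x+x',y+y']$ with
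\[
\zz_n(s)=[u,v]\otimes_\C N \, , \qquad\text{hence}\qquad \zz_n(\bar s)=[-u,v]\otimes_\C N \, .
\]
By~\eqref{eq:rankone}, $[-u,v]$ is the inverse of $[u,v]$ shifted by~$n$.
So $\zz_n(\bar s\cdot s)$ has cohomology $H(N\otimes_RN)[n]$.
Closing up with two half-circles leaves this complex unchanged and turns it into $\Delta\cdot\mu=\C[z][\alpha+\beta]$.
Thus $H(N\otimes_RN)\cong R[\alpha+\beta+n]$.
Over the fraction field of~$R$, the K\"unneth formula shows that a one-dimensional tensor square is even.
\end{proof}

If $g\geqslant1$ or~$n$ is even, the shift has no effect and we recover \cite[Prop.\,3.5]{BCR}.
For the sphere and odd~$n$ we find the opposite parity to the one stated there.
The Zorro moves checked in \cite{BCR} cannot decide this point, since they allow~$\alpha$ and~$\beta$ to be chosen independently.
Theorem~\ref{thm:main} is not affected.

\appendix

\section{A technical lemma}
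\label{app}

The following is a special case of known results on Picard groups of even periodic ring spectra, see \cite{BR} and \cite[Sect.\,2.4]{MS}.
We give a direct proof.

\begin{lemma}
\label{lem:Pic}
Let $R=\C[z_1,\dots,z_r]$, and let $X,Y$ be $\Z_2$-graded complexes of free $R$-modules such that $X\otimes_RY$ is homotopy equivalent to~$R$.
Then~$X$ is homotopy equivalent to~$R$ or to~$R[1]$.
\end{lemma}

\begin{proof}
Choose homotopy equivalences $\iota\colon R\lra X\otimes Y$ and $\pi\colon Y\otimes X\lra R$.
The homotopy equivalence $(1\otimes\pi)(\iota\otimes1)\colon X\lra X$ takes values in the span of the finitely many left tensor factors of $\iota(1)$.
As~$R$ is noetherian, $H(X)$ is finitely generated.

Let $\mathfrak m=(t_1,\dots,t_r)$ be a maximal ideal, and set $X_j=X_{\mathfrak m}/(t_1,\dots,t_j)X_{\mathfrak m}$.
By the K\"unneth formula $H(X_r)$ is one-dimensional, and after a shift we may take it to be even.
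Consider the long exact sequences of
\[
0\lra X_{j-1}\stackrel{t_j}{\lra}X_{j-1}\lra X_j\lra0 \, .
\]
They show that every $H(X_j)$ is finitely generated.
If $H^1(X_j)=0$, they also give $H^1(X_{j-1})=0$ by Nakayama's lemma, and~$t_j$ is injective on $H^0(X_{j-1})$ with cokernel $H^0(X_j)$.
By descending induction, $H(X)_{\mathfrak m}$ is even and $t_1,\dots,t_r$ is a regular sequence on it with quotient~$\C$.
It is therefore a cyclic module of depth~$r$ over the $r$-dimensional domain $R_{\mathfrak m}$, hence free of rank one.

So $H(X)$ is locally free of rank one.
Since~$R$ is factorial, $H(X)$ is~$R$ or~$R[1]$, and a generating cycle defines a quasi-isomorphism from~$R$ or~$R[1]$ to~$X$.
Its cone is an exact 2-periodic complex of free modules.
The modules of cycles of the cone are $r$-th syzygies, hence projective by Hilbert's syzygy theorem, so the cone is contractible.
\end{proof}

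\end{document}
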